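\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}

\title[An elementary proof of Catino's pinching theorem]
{An elementary proof of Catino's pinching theorem\\ for conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Catino's sharp integral inequality for compact
conformally flat manifolds of constant positive scalar curvature, and of the
classification of its equality cases. The argument uses neither unique
continuation, nor analyticity, nor the theorems of de Rham and Derdzi\'nski.
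The classification is read off from the Gauss equation of a warped product.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C20, 53C21}

\section{Introduction}

A Riemannian manifold is conformally flat if each point has a neighborhood
conformal to an open subset of Euclidean space. By a theorem of
Kuiper~\cite{kuiper}, the only compact simply connected example is the sphere,
up to conformal equivalence. Without simple connectivity there are many compact
examples, even with constant positive scalar curvature, and one looks for
conditions on the Ricci tensor that single out the simplest ones.
Tani~\cite{tani} showed that positive Ricci curvature leaves only the spherical
space forms, and Gursky~\cite{gursky} and Hebey and Vaugon~\cite{hebvau}
characterized these by integral pinching. Catino~\cite{catino} then found an
integral inequality whose equality cases also include the warped products of
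Derdzi\'nski~\cite{derdz}. It was extended to metrics with harmonic curvature by
Huang and Ma~\cite{huangma} and by Fu~\cite{fu}; see~\cite{santos} for a recent
variant.

The purpose of this note is to prove Catino's theorem by elementary means.
Manifolds are connected and without boundary. We write $R$ for the scalar
curvature and $E=Ric-\frac{R}{n}g$ for the trace-free Ricci tensor. Apart from
the sphere, the model spaces are
\begin{equation}\label{e-model}
\big(\RR\times\SS^{n-1},\ dt^{2}+f(t)^{2}g_{\SS^{n-1}}\big)\big/\langle\gamma\rangle,
\qquad \gamma(t,x)=(t+L,Ax),
\end{equation}
where $L>0$, $A\in SO(n)$, and $f$ is positive and $L$-periodic. Since $SO(n)$
is connected, they are diffeomorphic to $\SS^{1}\times\SS^{n-1}$. We speak of a
\emph{product metric} if $f$ is constant, and of a \emph{rotationally symmetric
Derdzi\'nski metric} if $f$ is not constant but $R$ is a positive constant.
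(The metrics~\eqref{e-model} are conformally flat, so constancy of $R$ is
equivalent to Derdzi\'nski's condition of harmonic curvature.)

\begin{teo}[Catino]\label{t-main}
If a compact conformally flat manifold $(M^{n},g)$ has constant scalar curvature
$R>0$, then
\begin{equation}\label{e-main}
\int_{M}|E|^{\frac{n-2}{n}}\Big(R-\sqrt{n(n-1)}\,|E|\Big)\,\le\,0 .
\end{equation}
The integral vanishes exactly when $(M^{n},g)$ has a Riemannian covering by the
round $\SS^{n}$, by $\SS^{1}\times\SS^{n-1}$ with a product metric, or by
$\SS^{1}\times\SS^{n-1}$ with a rotationally symmetric Derdzi\'nski metric.
\end{teo}

The gluing rotation $A$ is not mentioned in~\cite{catino}. It does not affect
the local geometry or the integral, but it has to be allowed: with $A=I$ imposed,
the list of coverings would be incomplete (Remark~\ref{r-twist}). For $n=2$ the
theorem is trivial, so we assume $n\ge3$.

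The proof in~\cite{catino} obtains~\eqref{e-main} from the Weitzenb\"ock formula
and the Kato and Okumura inequalities, and controls the zeros of $E$ by Kazdan's
unique continuation theorem~\cite{kazdan}. For the equality case it invokes the
analyticity theorem of DeTurck and Goldschmidt~\cite{detgol}, the de Rham
decomposition when $Ric$ is parallel, and Derdzi\'nski's
classification~\cite{derdz} when it is not. The equality case in~\cite{fu} rests
on the same three results.

We keep Catino's route to the inequality. The two pointwise estimates both come
from one instance of the Cauchy--Schwarz inequality, and a smooth weight, a
standard device used for instance in~\cite{santos}, makes unique continuation
unnecessary. The main simplification is in the equality case. Where $E\neq0$, the
metric is locally a warped product whose warping function $F$ is a constant
multiple of $|E|^{-1/n}$, and the Gauss equation says that
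$$
|\nabla F|^{2}+F^{2}+\tfrac{2}{n-2}F^{2-n}
$$
is the curvature of the fibre (when $R=n(n-1)$). This single identity shows that
$F$ is bounded, so that $E$ has no zeros, and that the fibre is a round sphere.
The product and Derdzi\'nski cases need not be separated. A first integral of
this kind appears in Otsuki's work~\cite{otsuki} on minimal hypersurfaces with two
principal curvatures. Beyond textbook curvature formulas, the only result of
Riemannian geometry that we quote is that a complete simply connected manifold
of constant positive curvature is a round sphere.

\section{Trace-free Codazzi tensors}

Let $T$ be a trace-free Codazzi tensor on $(M^{n},g)$. Thus $T$ is a trace-free
symmetric two-tensor such that $T_{ijk}:=\nabla_{k}T_{ij}$ is symmetric in all
three indices. In particular all traces of $\nabla T$ vanish. At a given point,
choose an orthonormal eigenbasis $e_{i}$ of $T$, with eigenvalues $\lambda_{i}$,
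and let $K_{ij}=R_{ijij}$ be the sectional curvature of $e_{i}\wedge e_{j}$.
Since $\operatorname{div}T=0$, the Ricci identity gives
$$
\Delta T_{ij}=\sum_{k}\nabla_{k}\nabla_{j}T_{ik}
=\sum_{k}R_{jk}T_{ik}-\sum_{k,l}R_{ikjl}T_{kl}.
$$
Contracting with $T$, we get the Weitzenb\"ock formula of Berger and
Ebin~\cite{berebi},
\begin{equation}\label{e-wei}
\tfrac12\Delta|T|^{2}=|\nabla T|^{2}+Q,\qquad
Q=\sum_{i<j}K_{ij}(\lambda_{i}-\lambda_{j})^{2}.
\end{equation}
We shall twice use the fact that
\begin{equation}\label{e-cs}
x_{1}+\dots+x_{n}=0\quad\Longrightarrow\quad
x_{k}^{2}\le\frac{n-1}{n}\sum_{i}x_{i}^{2},
\end{equation}
which restates the Cauchy--Schwarz inequality
$x_{k}^{2}\le(n-1)\sum_{i\ne k}x_{i}^{2}$.

The following estimate is a limiting form of~\cite[Proposition 2.3]{catino}.
Its proof includes Bourguignon's refined Kato inequality~\cite{bourg}, by the
computation of Schoen, Simon and Yau~\cite{ssy}.

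\begin{prop}\label{p-est}
If $M$ is compact, then
$\displaystyle\int_{\{T\ne0\}}|T|^{-\frac{n+2}{n}}\,Q\le0$.
\end{prop}

\begin{proof}
Let $w=|T|^{2}+\eps$ with $\eps>0$, and at a given point put
$s=\sum_{i,k}T_{iik}^{2}$. By the symmetry of $T_{ijk}$, and by~\eqref{e-cs}
applied to $x_{i}=T_{iik}$,
$$
|\nabla T|^{2}\ge 3s-2\sum_{k}T_{kkk}^{2}\ge\frac{n+2}{n}\,s,
\qquad\text{while}\qquad
\tfrac14|\nabla w|^{2}=\sum_{k}\Big(\sum_{i}\lambda_{i}T_{iik}\Big)^{2}\le ws .
$$
Hence~\eqref{e-wei} yields
$$
\tfrac12\operatorname{div}\big(w^{-\frac{n+2}{2n}}\nabla w\big)
=w^{-\frac{n+2}{2n}}\Big(Q+|\nabla T|^{2}-\frac{n+2}{4n}\,\frac{|\nabla w|^{2}}{w}\Big)
\ge w^{-\frac{n+2}{2n}}\,Q .
$$
The left side integrates to zero. Since $|Q|\le C|T|^{2}$, the right side is
bounded in absolute value by $C|T|^{\frac{n-2}{n}}$, and in particular vanishes
where $T=0$. Let $\eps\to0$ and use dominated convergence.
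\end{proof}

The next lemma goes back to Derdzi\'nski~\cite{derdzloc}; see
also~\cite[Chapter 16]{besse}. We include its short proof.

\begin{lemma}\label{l-warp}
Suppose that $T=F^{-n}(g-n\,\omega\otimes\omega)$ is a Codazzi tensor, where $F$
is a smooth positive function and $\omega$ is a smooth unit one-form. Then each
point has a neighborhood $J\times N$, with $J$ an interval, on which
$$
\omega=dt,\qquad F=F(t),\qquad g=dt^{2}+F(t)^{2}h
$$
for some metric $h$ on $N$. If $M$ is complete and simply connected, this holds
globally on $M=\RR\times N$, and $(N,h)$ is complete and simply connected.
\end{lemma}

\begin{proof}
Put $\mu=F^{-n}$ and $\mu_{k}=\nabla_{k}\mu$, and take an orthonormal frame whose
first vector is the field $\nu$ dual to $\omega$. Since $\nabla_{k}\omega_{1}=0$,
we have for $a,b\ge2$
$$
T_{11k}=-(n-1)\mu_{k},\qquad T_{abk}=\mu_{k}\delta_{ab},\qquad
T_{1ak}=-n\mu\,\nabla_{k}\omega_{a}.
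$$
Given $a$, there is $b\ne a$ because $n\ge3$, and then
$\mu_{a}=T_{bba}=T_{abb}=0$. Next, $T_{1a1}=T_{11a}$ gives
$\nabla_{1}\omega_{a}=0$, and $T_{1ab}=T_{ab1}$ gives
$-n\mu\nabla_{b}\omega_{a}=\mu_{1}\delta_{ab}$. With $F'=\nu(F)$, these relations
read
$$
dF=F'\omega,\qquad \nabla\omega=\frac{F'}{F}\,(g-\omega\otimes\omega).
$$
So $\omega$ is closed, and locally $\omega=dt$. Flowing a connected piece $N$ of
$\{t=0\}$ along $\nu=\nabla t$ gives coordinates in which $g=dt^{2}+g_{t}$ and
$F=F(t)$. Moreover $\partial_{t}g_{t}=2\nabla\omega=2(F'/F)g_{t}$, so
$h=F^{-2}g_{t}$ does not depend on $t$.

If $M$ is complete and simply connected, then $t$ is globally defined, and the
flow of the unit field $\nu$ exists for all time and increases $t$ at unit rate.
It therefore identifies $\RR\times N$ with $M$, where $N=\{t=0\}$. In particular
$N$ is connected and simply connected. It is complete because it is closed in $M$.
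\end{proof}

\section{Proof of Theorem~\ref{t-main}}

Rescale the metric so that $R=n(n-1)$, and define $\mu\ge0$ by
$|E|^{2}=n(n-1)\mu^{2}$. The integral in~\eqref{e-main} is a positive multiple of
$$
\mathcal I=\int_{M}|E|^{\frac{n-2}{n}}(1-\mu).
$$
We need two sets of standard formulas. First, the Weyl and Cotton tensors of a
conformally flat metric vanish~\cite{besse}. As $R$ is constant, this means that
$E$ is a Codazzi tensor and that, for orthonormal $Y,Z$,
\begin{equation}\label{e-sec}
K(Y,Z)=1+\frac{E(Y,Y)+E(Z,Z)}{n-2}.
\end{equation}
Second, for a warped product $dt^{2}+F(t)^{2}h$ and orthonormal $Y,Z$ tangent to
the fibre, one has~\cite[Chapter 7]{oneill}
\begin{equation}\label{e-gauss}
K(Y,Z)=\frac{K_{h}(Y,Z)-F'^{2}}{F^{2}},\qquad
K(\partial_{t},Y)=-\frac{F''}{F},\qquad Ric(\partial_{t},Y)=0 .
\end{equation}
The first of these is the Gauss equation of the fibres.

\medskip
\noindent\emph{The inequality.}
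Take $T=E$. As in a well-known proof of Okumura's inequality~\cite{okumura},
consider
$$
D=\sum_{i}(\lambda_{i}-\mu)^{2}\big(\lambda_{i}+(n-1)\mu\big)
=\sum_{i}\lambda_{i}^{3}+(n-2)\mu|E|^{2}.
$$
By~\eqref{e-cs} we have $|\lambda_{i}|\le(n-1)\mu$, so each term of the first sum
is non-negative. Using~\eqref{e-sec} and $\sum_{i}\lambda_{i}=0$, we find
$$
Q=\sum_{i<j}\Big(1+\frac{\lambda_{i}+\lambda_{j}}{n-2}\Big)(\lambda_{i}-\lambda_{j})^{2}
=n|E|^{2}+\frac{n}{n-2}\sum_{i}\lambda_{i}^{3}
=n|E|^{2}(1-\mu)+\frac{n}{n-2}\,D .
$$
With $\Omega=\{E\ne0\}$, Proposition~\ref{p-est} now gives
\begin{equation}\label{e-def}
\mathcal I\,\le\,-\frac1{n-2}\int_{\Omega}|E|^{-\frac{n+2}{n}}D\,\le\,0,
\end{equation}
which proves~\eqref{e-main}.

\medskip
\noindent\emph{The equality case.}
Assume that $\mathcal I=0$. If $\Omega$ is empty, then $K\equiv1$
by~\eqref{e-sec}, and $M$ is covered by the round sphere. Otherwise,
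\eqref{e-def} forces $D=0$ on $\Omega$. There each $\lambda_{i}$ equals $\mu$ or
$-(n-1)\mu$, and the second value occurs exactly once because $E$ is trace-free.
Thus on $\Omega$
$$
E=F^{-n}(g-n\,\omega\otimes\omega),\qquad F=\mu^{-1/n},
$$
where the smooth unit one-form $\omega$ is defined locally, up to sign. By
Lemma~\ref{l-warp}, locally $g=dt^{2}+F(t)^{2}h$. By~\eqref{e-sec}, planes
tangent to the fibre have curvature $1+\frac{2}{n-2}F^{-n}$, so the Gauss
equation in~\eqref{e-gauss} becomes
\begin{equation}\label{e-key}
K_{h}\,=\,|\nabla F|^{2}+F^{2}+\frac{2}{n-2}\,F^{2-n}.
\end{equation}
The left side does not depend on $t$, and the right side depends only on $t$.
Hence the right side is locally constant, and on a component $\Omega'$ of
$\Omega$ it equals a constant $\kappa>0$. Then $F^{2}\le\kappa$, that is,
$\mu\ge\kappa^{-n/2}$ on $\Omega'$. By continuity $\mu>0$ on the closure of
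$\Omega'$. So $\Omega'$ is both open and closed, and $\Omega'=M$.

On the universal cover $\widetilde M$ the form $\omega$ can be chosen globally.
By Lemma~\ref{l-warp} and~\eqref{e-key}, $\widetilde M=\RR\times N$, where $(N,h)$
is complete and simply connected, of constant curvature $\kappa$. Thus $N$ is a
round sphere, and
$$
\widetilde M=\big(\RR\times\SS^{n-1},\ dt^{2}+f(t)^{2}g_{\SS^{n-1}}\big),
\qquad f=F/\sqrt{\kappa}.
$$

Deck transformations preserve $g$ and $E$, hence also $F$, $\pm dt$,
$\pm\partial_{t}$ and $h$. They therefore have the form
$(t,x)\mapsto(\pm t+L,Ax)$ with $A\in O(n)$. There are infinitely many of them,
since $M$ is compact and $\widetilde M$ is not. Those with the plus sign form a
subgroup of index at most two, and only finitely many can preserve the compact
set $\{t=0\}$. So there is a deck transformation $\gamma(t,x)=(t+L,Ax)$ with
$L>0$, and after squaring it we may assume $A\in SO(n)$. As $\gamma$ preserves
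$F$, the function $f$ is $L$-periodic. Thus $M$ is covered by
$\widetilde M/\langle\gamma\rangle$, which is a space~\eqref{e-model} of constant
positive scalar curvature. Its metric is a product metric if $f$ is constant,
and a Derdzi\'nski metric if not.

\medskip
\noindent\emph{The converse.}
On the sphere $E=0$. A covering by a compact manifold is finite, so it remains to
check that $\mathcal I=0$ on a space~\eqref{e-model} with $R=n(n-1)$. Put
$\sigma=1+f''/f$. By~\eqref{e-gauss}, the trace-free Ricci tensor and the equation
$R=n(n-1)$ take the form
$$
E=\sigma\,(g-n\,dt^{2}),\qquad 2f^{2}\sigma=(n-2)(1-f^{2}-f'^{2}).
$$
Differentiating the second relation gives $(f^{2}\sigma)'=-(n-2)ff'\sigma$, so
$f^{n}\sigma$ is constant. The constant is positive, because $\sigma\ge1$ at a
minimum of $f$. Hence $\mu=\sigma$ is a positive multiple of $f^{-n}$, and
$1-\mu=-f''/f$. For some constant $c$ we then have
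$$
\mathcal I=c\int_{0}^{L}f^{2-n}\Big(-\frac{f''}{f}\Big)f^{n-1}\,dt
=-c\int_{0}^{L}f''\,dt=0 .
$$
This proves Theorem~\ref{t-main}. \qed

\begin{rem}\label{r-twist}
If $A$ has finite order, replacing $\gamma$ by a power gives a covering with
$A=I$. In general no such covering exists. Take~\eqref{e-model} with $f$ constant
and $A$ of infinite order. Equality holds in~\eqref{e-main}, and $E\ne0$. The
integral curve of the simple eigendirection of $E$ through $(0,x)$ is closed only
if $A^{k}x=x$ for some $k\ge1$, which fails for almost every $x$. In a model with
$A=I$ all these curves are closed, and the same is then true in every manifold
that it covers isometrically.
\end{rem}

\end{document}
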